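\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mp}{\mathcal{M}^+_{\lambda,\Lambda}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\tN}{\tilde N}
\newcommand{\ps}{p^\star}
\newcommand{\e}{\varepsilon}

\title{\textbf{Nonradial isolated singularities for the critical and subcritical Lane--Emden equation with Pucci's operator}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that the theorems of Gidas--Spruck and Caffarelli--Gidas--Spruck on the asymptotic symmetry of isolated singularities do not extend to Pucci's maximal operator. If the dimension and the ellipticity ratio are large, and the dimension-like number of the operator stays in a compact subset of $(10/3,\infty)$, the Lane--Emden equation has positive nonradial homogeneous solutions for all exponents near the critical one. Above $14/3$ the number of such solutions tends to infinity with the dimension.
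\end{abstract}

\medskip
\noindent\textbf{MSC 2020:} 35J60; 35A21; 35B06; 34B15

\medskip
\noindent\textbf{Keywords:} Fully nonlinear equations; isolated singularities; symmetry breaking; critical exponents.

\section{Introduction}

A basic principle in the theory of the equation $-\Delta u=u^p$ is that, up to the critical exponent, a positive solution becomes radial as one approaches an isolated singularity. The same principle has been established for several nonlinear rotation invariant operators. Here we ask whether it holds for Pucci's maximal operator, and we show that it does not.

We deal with the problem
\begin{equation}\label{P}
-\Mp(D^2u)=u^p,\qquad u>0\qquad\text{in }\RN\setminus\{0\},
\end{equation}
where $p>1$, $0<\lambda<\Lambda$ and, for a symmetric matrix $A$ with eigenvalues $\mu_i$,
$$
\Mp(A)=\Lambda\sum_{\mu_i>0}\mu_i+\lambda\sum_{\mu_i<0}\mu_i .
$$
Solutions are always of class $C^2$. We write
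$$
\tN=\frac{\lambda}{\Lambda}(N-1)+1,\qquad \alpha=\frac{2}{p-1},
$$
and we suppose that $\tN>2$. The number $\tN$ plays the role of the dimension: the fundamental solution is $|x|^{2-\tN}$, and positive entire supersolutions exist exactly when $p>\frac{\tN}{\tN-2}$, see \cite{CL}. The counterpart of the Sobolev exponent was found by Felmer and Quaas \cite{FQ}. It is a number $\ps$, not known explicitly, such that
\begin{equation}\label{bounds}
\frac{\tN}{\tN-2}<\ps<\frac{\tN+2}{\tN-2}
\end{equation}
and positive radial solutions in the whole of $\RN$ exist if and only if $p\geq\ps$.

Isolated singularities of Pucci's equation without source term are described, with no symmetry assumption, in \cite{Lab,ASS}. For \eqref{P}, Maia, Nornberg and Pacella \cite{MNP} classified the \emph{radial} singular solutions. To our knowledge it has remained open whether, for $\frac{\tN}{\tN-2}<p\leq\ps$, these account for all singularities. That is, must every positive solution in a punctured ball satisfy
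\begin{equation}\label{AS}
\lim_{r\to0}\ \frac{\max_{|x|=r}u}{\min_{|x|=r}u}=1,
\end{equation}
and must every solution of \eqref{P} which is singular at the origin be radial?

We answer both questions in the negative by means of solutions of the form
\begin{equation}\label{form}
u(x)=|x|^{-\alpha}w(\theta),\qquad w(\pi-\theta)=w(\theta),
\end{equation}
where $\theta\in[0,\pi]$ is the angle between $x$ and $e_N$. For these functions the quotient in \eqref{AS} is $\max w/\min w$ at every radius. Our main result is the following.

\begin{theorem}\label{th1}
Let $I\subset(\frac{10}{3},+\infty)$ be compact and let $K>1$. There exist $N_0\in\mathbb N$ and $\delta_0>0$ such that, whenever $N\geq N_0$ and $\tN\in I$:
\begin{itemize}
\item[i)] if $|p-\ps|\leq\delta_0$, problem \eqref{P} has a nonradial solution of the form \eqref{form};
\item[ii)] if $\ps-\delta_0\leq p\leq\ps$, it has at least two such solutions, and one of them satisfies $\max w\geq K\min w$.
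\end{itemize}
In particular \eqref{AS} fails at the critical exponent and on an interval of subcritical exponents.
\end{theorem}

Let us compare this with the case $\lambda=\Lambda=1$. For $\frac{N}{N-2}<p<\frac{N+2}{N-2}$, Gidas and Spruck \cite{GS} proved that a solution with a nonremovable singularity is asymptotic to the radial homogeneous one. Caffarelli, Gidas and Spruck \cite{CGS} obtained \eqref{AS}, and the symmetry of singular solutions in $\RN\setminus\{0\}$, up to and including $p=\frac{N+2}{N-2}$. Homogeneous solutions remain radial as long as $p$ is subcritical in dimension $N-1$, that is for $p<\frac{N+1}{N-3}$, see \cite{GS,BVV}. Between this value and the Joseph--Lundgren exponent of dimension $N-1$, Dancer, Guo and Wei \cite{DGW} constructed infinitely many nonradial ones, modelled near an axis on the entire radial solution in $\R^{N-1}$. Asymptotic symmetry is also known for conformally invariant fully nonlinear equations \cite{Li,HLT} and, by the recent papers \cite{XY,Y}, for the $p$-Laplacian in the subcritical and critical cases.

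Our solutions have the same axial symmetry as those of \cite{DGW}, but they exist for another reason. Indeed, for $p\leq\ps$ there is no positive entire radial solution in $\R^{N-1}$ (Proposition \ref{radial}). We use two features of Pucci's operator. First, removing one variable lowers $\tN$ only by $\lambda/\Lambda$, so that the problem in $\R^{N-1}$ is almost critical when $N$ is large. Second, a profile concentrated in a cone of opening $\e$ has a mixed second derivative of relative size $\e$. Its effect on the equation is of order $\e^2$, except where the profile changes convexity. There it displaces the Emden--Fowler trajectory by at least a multiple of $\e^{4/3}$, in the same direction as an increase of $p$. We follow the displaced trajectory past the saddle point of the phase plane by direct estimates, as is done for almost critical radial solutions in \cite[Section 3]{BGLP}, and we conclude by a shooting argument.

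When $\tN$ is larger, the trajectory comes back to the change of convexity many times. This yields a multiplicity result.

\begin{theorem}\label{th2}
Let $I\subset(\frac{14}{3},+\infty)$ be compact and let $k\in\mathbb N$. There exist $N_0\in\mathbb N$ and $\delta_0>0$ such that, if $N\geq N_0$, $\tN\in I$ and $|p-\ps|\leq\delta_0$, then \eqref{P} has at least $k$ nonradial solutions of the form \eqref{form}, no two of which differ by an orthogonal change of variables.
\end{theorem}

In Section \ref{S2} we study radial solutions and their limit as $N\to\infty$. In Section \ref{S3} we set up the shooting method. Section \ref{S4} contains the main estimate and the proof of Theorem \ref{th1}, while Theorem \ref{th2} is proved in Section \ref{S5}.

\section{The radial equation in large dimension}\label{S2}

After multiplying $u$ by a constant we may assume that $\Lambda=1$, so that $\tN=\lambda(N-1)+1$. We set $m(s)=\max\{s,\lambda s\}$ and $\M(A)=\sum_i m(\mu_i)$, for symmetric matrices of any size. From now on $\tN>3$.

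Besides \eqref{bounds}, we need only one known fact (see \cite{FQ} and \cite[Section 2]{BGLP}): for $p=\ps$ the radial solution $U$ in $\RN$ with $U(0)=1$ is positive and, for some $c>0$,
\begin{equation}\label{fast}
r^{\tN-2}U(r)\to c,\qquad r^{\tN-1}U'(r)\to-(\tN-2)c\qquad\text{as }r\to+\infty.
\end{equation}

Given a $C^2$ function $V(r)$ with $V>0$ and $V'<0$, we use the variables $X,Z$ of \cite{MNP} together with a third one:
\begin{equation}\label{XZR}
X=-\frac{rV'}{V},\qquad Z=-\frac{rV^p}{V'},\qquad R=-\frac{rV''}{V'},\qquad t=\log r .
\end{equation}
Whatever the equation satisfied by $V$, we have
\begin{equation}\label{sys}
\dot X=X(1+X-R),\qquad \dot Z=Z(1-pX+R),\qquad \frac{d}{dt}(XZ)=(p-1)(\alpha-X)XZ .
\end{equation}
Now let $n\in\{N-1,N\}$ and let $V$ be the radial solution in dimension $n$:
\begin{equation}\label{V}
m(V'')+(n-1)\,m(V'/r)+V^p=0,\qquad V(0)=1,\quad V'(0)=0 .
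\end{equation}
For $r>0$, as long as $V>0$, one has $V'<0$, and the equation reads
\begin{equation}\label{mR}
m(R)=\lambda(n-1)-Z .
\end{equation}
Thus $(X,Z)$ solves a locally Lipschitz autonomous system. Near the origin $\lambda\Delta V+V^p=0$, whence $V'=-\frac{r}{\lambda n}+\frac{pr^3}{2\lambda^2n(n+2)}+O(r^5)$. Therefore, as $t\to-\infty$,
\begin{equation}\label{taylor}
X\to0,\qquad Z\to\lambda n,\qquad R=-1+\frac{np}{n+2}X+O(X^2).
\end{equation}

\begin{proposition}\label{radial}
The solution of \eqref{V} has the following properties.
\begin{itemize}
\item[i)] If $n=N$ and $p=\ps$, then $\dot X>0$ and $\dot Z<0$ on $\R$, and $(X,Z)\to(\tN-2,0)$ as $t\to+\infty$.
\item[ii)] If $n=N-1$ and $1<p\leq\ps$, then $V$ vanishes at a finite radius, and $\dot X>0$ up to that radius.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{i)} The limit follows from \eqref{fast} and \eqref{bounds}. Let $J=1+X-R$, so that $\dot X=XJ$. Where $R\geq0$ we have $J=X+Z-(\tN-2)$. Hence at a zero of $J$
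$$
\dot J=\dot Z=(p-1)(\alpha-X)Z,
$$
and $X\neq\alpha$ there, since the orbit is not an equilibrium. As $X\to\tN-2>\alpha$, the function $J$ has a constant sign for large $t$. This sign is positive, for otherwise $X$ would be decreasing and smaller than its limit. Moreover $J\to2$ as $t\to-\infty$.

Suppose that $J$ vanishes somewhere. At its first zero $X=X'\in(\alpha,\tN-2)$, and at its last zero $X=X''<\alpha$. The arc before the first zero and the arc after the last zero both contain a graph over $[X'',X']$. The value of $J$ is larger on the first arc at $X''$, and on the second arc at $X'$. So the two arcs meet and the orbit is periodic, which is absurd. Thus $\dot X>0$.

By \eqref{taylor}, $pX-1-R>0$ near $t=-\infty$. At a first zero of this function we would have $\dot Z=0$, hence $\dot R=0$ by \eqref{mR}, and its derivative would be $p\dot X>0$. This is impossible, so $\dot Z<0$.

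\emph{ii)} Let $R^\star(X)$ and $Z^\star(X)$, for $0<X<\tN-2$, describe the orbit in \emph{i)}. By \eqref{taylor}, initially $R<R^\star(X)$. As long as this holds, $\dot X>X(1+X-R^\star(X))>0$. At a first contact point we would have $0<Z=Z^\star-\lambda$, and so
$$
\frac{d\,m(R)}{dX}=\frac{Z(pX-1-R)}{X(1+X-R)}<\frac{Z^\star(\ps X-1-R^\star)}{X(1+X-R^\star)}=\frac{d\,m(R^\star)}{dX},
$$
because the right hand side is positive. Hence there is no contact, and $X$ exceeds $\tN-2-\lambda$ in finite time. Since $R<\tN-1-\lambda$ by \eqref{mR}, we have $\dot X>X\big(X-(\tN-2-\lambda)\big)$. Thus $X$ keeps increasing and blows up in finite time, which means that $V$ vanishes.
\end{proof}

Next we let $N\to\infty$ with $\tN$ bounded, so that $\lambda\to0$.

\begin{proposition}\label{limit}
Consider a sequence of operators with $N_j\to\infty$, $\tN_j\to d>3$ and $\ps_j\to q$. Then $\frac{d}{d-2}<q\leq\frac{d+2}{d-2}$. Moreover the forward orbit of
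\begin{equation}\label{S}
\dot X=X\big(X+Z-(d-2)\big),\qquad \dot Z=Z(d-qX-Z)
\end{equation}
issuing from $(1/q,d-1)$ is the graph $Z=\Gamma(X)$ of a function $\Gamma\in C^1([1/q,d-2))$ such that
$$
X+\Gamma(X)>d-2,\qquad \Gamma'(X)<0\ \text{ for }X>1/q,\qquad \lim_{X\to d-2}\Gamma(X)=0 .
$$
\end{proposition}

\begin{proof}
By \eqref{bounds}, $\frac{d}{d-2}\leq q\leq\frac{d+2}{d-2}$. Along the orbit of Proposition \ref{radial}-\emph{i)}, $R$ increases from $-1$ and vanishes at a single point $(X_j,\tN_j-1)$. Here $X_j>1/\ps_j$, because $\dot Z<0$. Up to this point $Z$ has decreased by exactly $\lambda_j$. For $1/\ps_j\leq X\leq X_j$ we have
$$
-\frac{dZ}{dX}\geq\frac{(\tN_j-1)(\ps_jX-1)}{X(X+2)},\qquad X<\tN_j-2 .
$$
Hence $(X_j-1/\ps_j)^2\leq C\lambda_j$, and $X_j\to1/q$. Afterwards the orbit solves \eqref{S} with $(\tN_j,\ps_j)$ in place of $(d,q)$. By continuous dependence, the orbit of \eqref{S} issuing from $(1/q,d-1)$ exists for all $t\geq0$ and satisfies $\dot X\geq0$, $\dot Z\leq0$, $X\leq d-2$ and $Z>0$. So it converges to one of the equilibria $(d-2,0)$ and $(\alpha_0,g)$, where
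\begin{equation}\label{a0}
\alpha_0=\frac2{q-1},\qquad g=d-2-\alpha_0\geq0 .
\end{equation}
If $g=0$ these points coincide, whereas $XZ$ is positive and nondecreasing by \eqref{sys}. Therefore $g>0$, that is $q>\frac d{d-2}$. The function $y=(XZ)^{1/(q-1)}$ solves
$$
\ddot y-(2\alpha_0-d+2)\dot y-\alpha_0g\,y+y^q=0 .
$$
Since $2\alpha_0\geq d-2$, the energy $\frac12\dot y^2+\frac{1}{q+1}y^{q+1}-\frac{\alpha_0g}{2}y^2$ is nondecreasing. Its strict minimum corresponds to $(\alpha_0,g)$, so the limit is $(d-2,0)$.

It remains to see that the monotonicity is strict. The function $X+Z-(d-2)$ is nonnegative, and it is positive at $t=0$. At a zero its derivative would vanish too, giving $\dot X=\dot Z=0$, which is impossible. So $\dot X>0$. The nonnegative function $qX+Z-d$ cannot vanish at a positive time, since its derivative there would be $q\dot X>0$. So $\dot Z<0$ for $t>0$.
\end{proof}

\section{Axially symmetric homogeneous solutions}\label{S3}

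In this section $N$, $\lambda$ and $p$ are fixed. We replace the nonlinearity by $u_+^p$, in order to continue solutions past a zero. Off the axis, $u=|x|^{-\alpha}w(\theta)$ solves the equation if and only if
\begin{equation}\label{W}
\M\begin{pmatrix}\alpha(\alpha+1)w&-(\alpha+1)w'\\-(\alpha+1)w'&w''-\alpha w\end{pmatrix}+(N-2)\,m(w'\cot\theta-\alpha w)+w_+^p=0 .
\end{equation}
The left hand side increases in $w''$ with slope between $\lambda$ and $1$. So \eqref{W} expresses $w''$ as a locally Lipschitz function of $(\theta,w,w')\in(0,\pi)\times\R^2$ and, on compact subintervals of $(0,\pi)$,
\begin{equation}\label{growth}
-C(|w|+|w'|+w_+^p)\leq w''\leq C(|w|+|w'|).
\end{equation}

In the half space $x_N>0$ we write $x=(x',x_N)$ and, for $\e>0$,
\begin{equation}\label{uG}
u(x)=(\e x_N)^{-\alpha}G(\rho),\qquad \rho=\frac{|x'|}{\e x_N}=\frac{\tan\theta}{\e}.
\end{equation}
Equation \eqref{W} with $w(0)=\e^{-\alpha}$ and $w'(0)=0$ becomes
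\begin{equation}\label{G}
\M(A)+(N-2)\,m(G'/\rho)+G_+^p=0,\qquad G(0)=1,\quad G'(0)=0,
\end{equation}
where $A$ is the symmetric $2\times2$ matrix with entries
$$
A_{11}=G'',\quad A_{12}=-\e\big((\alpha+1)G'+\rho G''\big),\quad A_{22}=\e^2\big(\alpha(\alpha+1)G+2(\alpha+1)\rho G'+\rho^2G''\big).
$$
For $\rho>0$ this equation gives $G''$ as a locally Lipschitz function of $(\rho,G,G',\e)$. It makes sense also for $\e=0$, where it is \eqref{V} with $n=N-1$.

\begin{proposition}\label{ivp}
For every $\e_1>0$ there is $\rho_0>0$ such that, for $0\leq\e\leq\e_1$, problem \eqref{G} has a unique solution $G_\e\in C^2([0,\rho_0])$. It depends continuously on $\e$, and
\begin{equation}\label{G2}
G_\e''(0)=-\frac{1+\alpha(\alpha+1)\e^2}{\tN-1}.
\end{equation}
\end{proposition}

\begin{proof}
Letting $\rho\to0$ in \eqref{G} shows that every $C^2$ solution satisfies \eqref{G2}. We take as unknown $\varphi=G''+(N-2)G'/\rho\in C([0,\rho_0])$, so that
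$$
\frac{G'(\rho)}{\rho}=\int_0^1s^{N-2}\varphi(s\rho)\,ds,\qquad G''=\varphi-(N-2)\frac{G'}{\rho}.
$$
Let $\varphi_0=-(1+\alpha(\alpha+1)\e^2)/\lambda$ and $\iota=\frac1{4(\tN-1)}$. If $\|\varphi-\varphi_0\|_\infty\leq\iota$, then $G''\leq-2\iota$ and $G'/\rho\leq-2\iota$. If $\rho_0$ is small we also have $G>0$ and $A_{22}\geq0$. So $A$ has one negative and one nonnegative eigenvalue, and \eqref{G} is equivalent to
$$
\lambda\varphi=-G^p-A_{22}-\frac{2(1-\lambda)A_{12}^2}{A_{22}-A_{11}+\sqrt{(A_{22}-A_{11})^2+4A_{12}^2}} .
$$
On the ball $\|\varphi-\varphi_0\|_\infty\leq\iota$ the right hand side equals $\lambda\varphi_0+O(\rho_0^2)$ and has Lipschitz constant $O(\rho_0^2)$ with respect to $\varphi$, uniformly in $\e$. The contraction principle gives existence, continuous dependence and uniqueness near $\rho=0$. Uniqueness then propagates to $\rho>0$.
\end{proof}

For $\e>0$ let $w_\e$ be the corresponding solution of \eqref{W}. The function \eqref{uG} is of class $C^2$ across the positive $x_N$-axis. By \eqref{growth} and Gronwall's lemma, applied first to $w+(w')_+$ and then to $|w'|$, no blow up can occur in $(0,\pi)$ while $w_\e>0$. So $w_\e$ is positive on a maximal interval $[0,\theta_\e)$, where either $\theta_\e=\pi$ or $\theta_\e$ is a zero of $w_\e$. Such a zero is simple, by uniqueness. We set
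$$
\chi_\e(\theta)=w_\e(\theta)\sin^\alpha\theta=|x'|^\alpha u ,
$$
which equals $\rho^\alpha G_\e(\rho)$ for $\theta<\pi/2$, and we define
$$
\nu(\e)=\text{number of critical points of $\chi_\e$ in }\big(0,\min\{\theta_\e,\pi/2\}\big).
$$

\begin{proposition}\label{shoot}
Let $j\geq1$ be an integer and let $\e',\e''>0$ satisfy $\nu(\e')\leq j<\nu(\e'')$. Then there is $\e\neq\e''$ in the closed interval with endpoints $\e',\e''$ such that $\nu(\e)=j$ and $|x|^{-\alpha}w_\e(\theta)$ is a nonradial solution of \eqref{P} of the form \eqref{form}.
\end{proposition}

\begin{proof}
First, the critical points of $\chi_\e$ in $(0,\theta_\e)$ are nondegenerate. Indeed, suppose that $\chi_\e'=\chi_\e''=0$ at $\theta_1$. At the corresponding points $u$ agrees to second order with $\chi_\e(\theta_1)|x'|^{-\alpha}$. The latter function then solves the equation at one point and hence, by symmetry and scaling, wherever $x'\neq0$. By uniqueness $w_\e=\chi_\e(\theta_1)\sin^{-\alpha}\theta$, which is unbounded at $0$, a contradiction.

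There are no critical points near $\theta=0$, locally uniformly in $\e$, by Proposition \ref{ivp}. There are none near a simple zero of $w_\e$ either. Hence $\nu$ is finite. By continuous dependence in $C^2$, it is constant near any given $\e$, unless
\begin{equation}\label{eq}
\theta_\e>\pi/2\qquad\text{and}\qquad\chi_\e'(\pi/2)=0 .
\end{equation}
In that case it takes only the values $\nu(\e)$ and $\nu(\e)+1$ nearby. So $\{\nu>j\}$ is open. At a relative boundary point $\e$ of this set in the given interval, \eqref{eq} holds and $\nu(\e)=j$.

Then $w_\e'(\pi/2)=0$. As \eqref{W} is invariant under $\theta\mapsto\pi-\theta$, the function $w_\e$ is symmetric about $\pi/2$ and gives a $C^2$ solution of \eqref{P}. It is not constant, since otherwise $\nu(\e)=0$.
\end{proof}

\begin{proposition}\label{ends}
Let $p>\frac{\tN}{\tN-2}$ and $\bar\e=[\alpha(\tN-2-\alpha)]^{-1/2}$. Then:
\begin{itemize}
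\item[i)] $\nu(\bar\e)=0$;
\item[ii)] if $p\leq\ps$, then $\nu(\e)=1$ for all sufficiently small $\e>0$;
\item[iii)] every solution of \eqref{P} of the form \eqref{form} satisfies $\min w\leq\bar\e^{-\alpha}$.
\end{itemize}
\end{proposition}

\begin{proof}
We have $\M(D^2|x|^{-\alpha})=-\bar\e^{-2}|x|^{-\alpha-2}$. Thus $w_{\bar\e}\equiv\bar\e^{-\alpha}$, which gives \emph{i)}. Since $(\min w)|x|^{-\alpha}$ touches $u$ from below, the same formula gives $(\min w)^{p-1}\leq\bar\e^{-2}$, that is \emph{iii)}.

By Proposition \ref{radial}-\emph{ii)}, $G_0$ has a first zero, which is simple. Before it, $(\rho^\alpha G_0)'=\rho^{\alpha-1}G_0\,(\alpha-X)$ vanishes exactly once, with nonzero derivative. As $G_\e\to G_0$ in $C^2$ on an interval extending beyond that zero, \emph{ii)} follows.
\end{proof}

The smallness required in \emph{ii)} depends on $N$. In the next section we take the limits in the opposite order.

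\section{Asymptotic behavior of concentrated profiles}\label{S4}

Let $d$, $q$ and $\Gamma$ be as in Proposition \ref{limit}, with $d>\frac{10}3$. We keep the notation \eqref{a0} and set $X_0=1/q$, so that $X_0<\alpha_0<d-2$. Throughout Sections \ref{S4} and \ref{S5}, $\e$ is small and
\begin{equation}\label{H}
\lambda+|\tN-d|+|p-q|\leq\e^2 .
\end{equation}
Positive constants $c,C$ and all smallness thresholds are independent of $\e$, $N$, $\lambda$ and $p$.

Let $G=G_\e$. For $\rho>0$, as long as $G>0$, we have $G'<0$. Indeed, at a first zero of $G'$ we would have $G''\geq0$, hence $A\geq0$, against \eqref{G}. So we can define $X,Z,R$ by \eqref{XZR}, with $V=G$ and $t=\log\rho$. They satisfy \eqref{sys}, and $\nu(\e)$ is the number of times at which $X=\alpha$. We also set
$$
B=d-1-Z,\qquad \sigma=\e\rho,\qquad \ell=\e\,G^{-1/\alpha},\qquad \omega=\e^2+\sigma^2\Big(1+\frac1X\Big).
$$
Then
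\begin{equation}\label{ell}
\ell\geq\e,\qquad \frac{d}{dt}\log\ell=\frac X\alpha,\qquad \sigma^2=\ell^2XZ,\qquad \omega\leq C\ell^2\ \text{ if }X,Z\leq d .
\end{equation}
Note that $G$ exists and remains positive as long as $X$ is bounded. By \eqref{G2}, the limits at $t=-\infty$ satisfy
\begin{equation}\label{pole}
X=0,\qquad \ell=\e,\qquad -\e^2\leq B\leq C\e^2 .
\end{equation}

The following statement takes the place of \eqref{mR}. Part \emph{iv)} records the effect of the mixed derivative.

\begin{proposition}\label{alg}
At any point where $X,Z\leq d$ and $\omega$ is sufficiently small:
\begin{itemize}
\item[i)] $R\leq\max\{B,0\}+C\omega$;
\item[ii)] if $B\geq b>0$ and $\omega$ is small depending on $b$, then $|R-B|\leq C_b\,\omega$;
\item[iii)] if $B\leq-C\omega$, then $R\leq-2$;
\item[iv)] if $\sigma\leq\tau\leq1$ and $B\leq c\,\sigma^2/\tau-C\omega$, then $R\leq-\tau$.
\end{itemize}
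\end{proposition}

\begin{proof}
Dividing \eqref{G} by $-G'/\rho$ we obtain $\Psi(R)=B$, where, with $h=\sigma(\alpha+1-s)$,
$$
\Psi(s)=\M\begin{pmatrix}s&h\\ h&\sigma^2\big(s+(\alpha+1)(\frac\alpha X-2)\big)\end{pmatrix}+d-1-\lambda(N-2).
$$
The derivative of this matrix with respect to $s$ is $\xi\otimes\xi$, with $\xi=(1,-\sigma)$. Hence $\Psi$ is strictly increasing on $\R$. For $|s|\leq d$ the lower right entry is $O(\omega)$. So are $\lambda$ and $d-1-\lambda(N-2)$, by \eqref{H}. Therefore
$$
|\Psi(s)-\psi(s)|\leq C\omega\quad\text{for }|s|\leq d,\qquad\text{where}\quad\psi(s)=\frac{s+\sqrt{s^2+4h^2}}2 .
$$
Since $\psi(s)\geq\max\{s,0\}$, we have $\Psi(\max\{B,0\}+C\omega)\geq B$ and $\Psi(-2)\geq-C\omega$. This proves \emph{i)} and \emph{iii)}. Since $\psi(s)\leq s+h^2/s$ for $s>0$, we have $\Psi(B-C_b\omega)\leq B$ when $B\geq b$, which gives \emph{ii)}. Finally, for $s=-\tau$ we have $\sigma\leq h\leq C\tau$, so that $\psi(-\tau)\geq h^2/(\tau+h)\geq c\,\sigma^2/\tau$. This proves \emph{iv)}.
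\end{proof}

In particular, in the situation of \emph{ii)},
\begin{equation}\label{approx}
\dot X=X\big(X+Z-(d-2)+O(\omega)\big),\qquad \dot Z=Z\big(d-qX-Z+O(\omega)\big),
\end{equation}
with constants depending on $b$. We now show that a trajectory which starts near the line $Z=d-1$ follows the graph of $\Gamma$ from below and then turns back.

\begin{proposition}\label{pass}
Let $\frac{4}{3(d-2)}<\vartheta<1$ and $z_0>0$. There exist $b\in(0,\frac14]$ and $\ell_*,C>0$ with the following property. Suppose that \eqref{H} holds and that, for some $t_1\in[-\infty,+\infty)$,
\begin{equation}\label{entry}
\ell_1:=\ell(t_1)\leq\ell_*,\qquad X(t_1)\leq\frac{X_0}2,\qquad -\ell_1^2\leq B(t_1)\leq b .
\end{equation}
Then $G$ stays positive up to a finite time $t_2>t_1$ such that $X=\alpha$ both at $t_2$ and at some point of $(t_1,t_2)$, and
$$
Z(t_2)\leq z_0,\qquad \ell(t_2)\leq C\,\ell_1^{\,1-\vartheta(d-2)/\alpha}.
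$$
\end{proposition}

\begin{proof}
We begin by fixing some constants. Let $\gamma:(0,d-1)\to(X_0,d-2)$ be the inverse of $\Gamma$. By \eqref{S},
\begin{equation}\label{inv}
Z\gamma'(Z)\,\big(d-q\gamma(Z)-Z\big)=\gamma(Z)\big(\gamma(Z)+Z-(d-2)\big).
\end{equation}
Since $d-q(d-2)\neq0$, we get $Z\gamma'(Z)\to0$ as $Z\to0$. Hence
$$
a(X,Z):=X+\gamma(Z)+Z-(d-2)+qZ\gamma'(Z)
$$
tends to $d-2$ as $(X,Z)\to(d-2,0)$. Fix $\kappa$ with $\frac4{3\vartheta}<\kappa<d-2$, and then $\delta\in(0,1)$ such that
\begin{equation}\label{box}
0<Z\leq\delta,\quad 0\leq\gamma(Z)-X\leq\delta\quad\Longrightarrow\quad a\geq\kappa,\quad |Z\gamma'(Z)|\leq1,\quad X\geq\alpha_0+\frac g2 .
\end{equation}
Choose $X_1\in(\alpha_0+\frac g2,d-2)$ with
\begin{equation}\label{X1}
\frac{2(d-2)}{\alpha_0}\,\Gamma(X_1)\leq\min\Big\{z_0,\frac\delta2\Big\},
\end{equation}
and $\eta\in(0,\Gamma(X_1)/2)$ with
\begin{equation}\label{eta}
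X+\Gamma(X)-(d-2)\geq4\eta\ \text{ on }[X_0,X_1],\qquad \gamma\big(\Gamma(X_1)-\eta\big)<X_1+\delta .
\end{equation}
The number $b<\eta$ will be fixed in Step 3, in terms of these constants only, and $\ell_*$ is chosen last. Recall that $\e\leq\ell_1\leq\ell_*$, so that $\alpha$ is as close to $\alpha_0$ as we wish.

\medskip
\noindent\textbf{Step 1.} \emph{The trajectory reaches $X=X_0$, and until then}
\begin{equation}\label{step1}
\dot X>0,\qquad \ell\leq e^{4/\alpha}\ell_1,\qquad -C\ell_1^2\leq B\leq b .
\end{equation}
Consider the maximal interval starting at $t_1$ on which $X<X_0$, $|B|<\frac12$ and $\ell<e^{5/\alpha}\ell_1$. There $1\leq Z\leq d$ and $\omega\leq C\ell_1^2$, so $R\leq\frac34$ by Proposition \ref{alg}-\emph{i)}. Hence
$$
\dot X\geq\frac X4,\qquad \frac{d\log\ell}{dX}=\frac1{\alpha(1+X-R)}\leq\frac4\alpha,
$$
and $\ell\leq e^{4/\alpha}\ell_1$, because $X_0<1$. Next, $\dot B=Z(pX-1-R)$ and $-1\leq pX-1\leq\e^2$. By Proposition \ref{alg}-\emph{iii)}, $\dot B>0$ wherever $B\leq-C\ell_1^2$. By Proposition \ref{alg}-\emph{ii)}, $\dot B<0$ wherever $B\geq b$. So \eqref{step1} holds on the interval, which must end at a finite time with $X=X_0$.

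\medskip
\noindent\textbf{Step 2.} \emph{When $X=X_0$ we have $B\geq c\,\ell_1^{4/3}$.}

Let $\tau=\ell_1^{2/3}$ and consider the arc $X_0-\tau\leq X\leq X_0$. On it $c\tau^3\leq\sigma^2\leq\omega\leq C\tau^3$, by \eqref{ell}. We apply Proposition \ref{alg}-\emph{iv)} with $(q+2)\tau$ in place of $\tau$. It gives $c_1>0$ such that $R\leq-(q+2)\tau$ wherever $B\leq c_1\tau^2$. Moreover $pX-1\geq-(q+1)\tau$ on the arc. Since $X<\alpha$, the quotient $\frac{pX-1-R}{1+X-R}$ is decreasing in $R$. So, wherever $B\leq c_1\tau^2$,
$$
\frac{dB}{dX}=\frac ZX\cdot\frac{pX-1-R}{1+X-R}\geq\frac ZX\cdot\frac{\tau}{1+X+(q+2)\tau}\geq c_2\tau .
$$
In particular $B$ cannot cross the level $c_1\tau^2$ downwards. At the beginning of the arc $B\geq-C\tau^3$. Therefore, at its end,
$$
B\geq\min\{c_1\tau^2,\ c_2\tau^2-C\tau^3\}\geq c\,\tau^2 .
$$

\medskip
\noindent\textbf{Step 3.} \emph{The trajectory reaches $X=X_1$ at a time $\bar t$ at which}
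\begin{equation}\label{step3}
c\,\ell_1^{4/3}\leq\gamma(Z)-X<\delta,\qquad \ell\leq C\ell_1,\qquad \sigma\leq C\ell_1 .
\end{equation}
Let $E=\Gamma(X)-Z$. For $X=X_0$ we have $E=B\in[c\,\ell_1^{4/3},b]$. Starting from there, consider the maximal interval on which $X<X_1$, $0<E<\eta$ and $\ell<L\ell_1$, where $\log L=\frac5\alpha+\frac d{2\alpha\eta}$. On this interval $B\geq E>0$ and $\omega\leq C\ell_1^2$. By Proposition \ref{alg}-\emph{i)} and \eqref{eta},
$$
1+X-R\geq X+\Gamma(X)-(d-2)-E-C\ell_1^2\geq2\eta .
$$
Thus $\dot X\geq2\eta X$ and $\frac{d\log\ell}{dX}\leq\frac1{2\alpha\eta}$, so that $\ell$ does not reach $L\ell_1$. Setting
$$
f(X,Z,R)=\frac ZX\left(\frac{(q-1)(\alpha_0-X)}{1+X-R}-1\right),
$$
we have
$$
\frac{dZ}{dX}=f(X,Z,R)+O(\e^2),\qquad \Gamma'=f(X,\Gamma,d-1-\Gamma).
$$
We claim that $f(X,Z,R)\leq f(X,Z,B)+C\ell_1^2$. For $X\leq\alpha_0$ this follows from Proposition \ref{alg}-\emph{i)}, because $f$ is then nondecreasing in $R$. For $X\geq\alpha_0$ it follows from Proposition \ref{alg}-\emph{ii)}, because then $B\geq d-1-\Gamma(\alpha_0)>0$.

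Let $L_1$ be a Lipschitz constant of $Z\mapsto f(X,Z,d-1-Z)$ in the region $X_0\leq X\leq X_1$, $0\leq E\leq\eta$. The claim gives
$$
\frac{dE}{dX}\geq-L_1E-C\ell_1^2,\qquad\text{whence}\qquad E\geq c\,\ell_1^{4/3}.
$$
Wherever $E\geq b$ we have $B\geq b$, and Proposition \ref{alg}-\emph{ii)} yields
$$
\frac{dE}{dX}\leq L_1E+C_b\ell_1^2\leq(L_1+1)E .
$$
Hence $E\leq b\,e^{(L_1+1)d}$. We fix $b\leq\frac14$ so that this number is less than $\eta$. Then the interval ends with $X=X_1$. Now \eqref{step3} follows from the bounds on $E$, from \eqref{eta} and \eqref{ell}, and from the fact that $\gamma'\leq-c$ on $[\Gamma(X_1)-\eta,\Gamma(X_1)]$. On the way, $X$ has crossed the value $\alpha$.

\medskip
\noindent\textbf{Step 4.} \emph{The trajectory returns to $X=\alpha$.}

Let $T=\vartheta\log(1/\ell_1)$ and $T'=\frac4\delta\log\frac{2(d-2)}{\alpha_0}$. We consider times $t\in[\bar t,\bar t+T+T']$ such that $\alpha\leq X\leq d-2$ on $[\bar t,t]$. For these times $XZ$ is nonincreasing, by \eqref{sys}. So \eqref{X1} and \eqref{step3} give
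\begin{equation}\label{small}
Z\leq\min\Big\{z_0,\frac\delta2\Big\},\qquad \omega\leq C\ell_1^2e^{2(t-\bar t)}\leq C\ell_1^{2-2\vartheta}.
\end{equation}
In particular $B\geq1$ and \eqref{approx} holds. Let $D=\gamma(Z)-X$. As long as $0<D<\delta$ we have $\alpha<X<d-2$, by \eqref{box}. Moreover \eqref{approx} and \eqref{inv} give
$$
\dot D=a(X,Z)\,D+O(\omega)\geq\kappa D-C\ell_1^2e^{2(t-\bar t)} .
$$
Hence, for $t\leq\bar t+T$,
$$
e^{-\kappa(t-\bar t)}D(t)\geq c\,\ell_1^{4/3}-CT\big(\ell_1^2+\ell_1^{2-2\vartheta+\kappa\vartheta}\big)\geq\frac c2\,\ell_1^{4/3},
$$
where we used $\vartheta<1$ and $\kappa\vartheta>\frac43$. So $D$ stays positive. Since $\ell_1^{4/3}e^{\kappa T}=\ell_1^{4/3-\kappa\vartheta}$ is large, $D$ reaches $\delta$ before the time $\bar t+T$.

At that moment $X\leq d-2-\delta$. From then on \eqref{approx} and \eqref{small} give $\dot X\leq-\delta X/4$, as long as $X\geq\alpha$. Thus $X=\alpha$ at some time $t_2\leq\bar t+T+T'$. We have $Z(t_2)\leq z_0$ by \eqref{small}, and $\ell(t_2)\leq\ell(\bar t)\,e^{(d-2)(T+T')/\alpha}$ by \eqref{ell}. This is the required bound.
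\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
If the theorem is false, there are sequences with $N_j\to\infty$, $\tN_j\in I$ and $p_j-\ps_j\to0$ along which its conclusion fails. By \eqref{bounds} we may assume that $\tN_j\to d>\frac{10}3$ and $\ps_j\to q$, so that Proposition \ref{limit} applies. In particular $p_j>\frac{\tN_j}{\tN_j-2}$ for large $j$, and the numbers $\bar\e_j$ of Proposition \ref{ends} converge to $(\alpha_0g)^{-1/2}$.

Since $d>\frac{10}{3}$, we can choose $\vartheta$ as in Proposition \ref{pass}, and we take $z_0=1$. Fix $\e_0>0$ so small that, for $\e=\e_0$, \eqref{pole} implies \eqref{entry} with $t_1=-\infty$. We also require that $(\bar\e_j/\e_0)^{\alpha_j}\geq K$ for large $j$, where $\alpha_j=\frac2{p_j-1}$. For large $j$ condition \eqref{H} holds with $\e=\e_0$, and Proposition \ref{pass} gives
$$
\nu(\e_0)\geq2 .
$$
As $\nu(\bar\e_j)=0$, Proposition \ref{shoot} provides a nonradial solution with $\e\in(\e_0,\bar\e_j]$.

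If $p_j\leq\ps_j$, Propositions \ref{ends}-\emph{ii)} and \ref{shoot} provide another one, with $\e\in(0,\e_0)$. By Proposition \ref{ends}-\emph{iii)} it satisfies
$$
\max w\geq w(0)>\e_0^{-\alpha_j}\geq K\,\bar\e_j^{-\alpha_j}\geq K\min w .
$$
So the conclusion holds for large $j$, a contradiction.
\end{proof}

\section{Multiplicity of singular solutions}\label{S5}

We keep the assumptions and the notation of Section \ref{S4}. In order to iterate Proposition \ref{pass}, we show that after the time $t_2$ the trajectory comes back near the line $Z=d-1$.

\begin{proposition}\label{return}
There is $z_0>0$ such that, for every $b\in(0,\frac14]$, the following holds. Suppose that \eqref{H} is satisfied, that $X(t_2)=\alpha$ and $Z(t_2)\leq z_0$, and that $\ell(t_2)$ is small enough, depending on $b$. Then $G$ stays positive up to a time $t_3>t_2$ at which
$$
X(t_3)\leq\frac{X_0}2,\qquad B(t_3)=b,\qquad \ell(t_3)\leq C\ell(t_2).
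$$
\end{proposition}

\begin{proof}
Let $T_1=4\log(4d/g)$, and choose $z_0\in(0,g/4)$ such that
\begin{equation}\label{z0}
2\alpha_0\Big(\frac{4z_0}{g}\Big)^{\frac{g}{2(d+1)}}e^{2T_1}<\frac{X_0}2 .
\end{equation}
We argue on the interval on which $\ell<L\,\ell(t_2)$, where $\log L=1+\frac2g+\frac{T_1}\alpha$. As long as $X\leq\alpha$ and $B\geq b$, \eqref{approx} holds there with errors as small as we wish.

Note that $d-q\alpha_0=g$. While $Z\leq g/4$ and $X\leq\alpha$, we thus have
$$
\dot X\leq-\frac g2X,\qquad \frac g2Z\leq\dot Z\leq(d+1)Z .
$$
So $X$ decreases, and $Z$ reaches $g/4$ after a finite time, which is at least $\frac1{d+1}\log\frac g{4z_0}$. During this time $\log\ell$ grows by at most $2/g$. At its end $X<\frac{X_0}2e^{-2T_1}$, by \eqref{z0}.

Afterwards, while $X\leq X_0/2$ and $B\geq b$, we have $\dot Z\geq Z/4$ and $\dot X\leq2X$. Hence $B$ reaches the value $b$ within a time $T_1$, before $X$ can reach $X_0/2$. Meanwhile $\log\ell$ grows by at most $T_1/\alpha$, so $\ell$ never reaches $L\,\ell(t_2)$.
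\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
As in the proof of Theorem \ref{th1}, it is enough to find the solutions for large $j$ along a sequence with $N_j\to\infty$, $\tN_j\to d>\frac{14}3$ and $p_j,\ps_j\to q$. By Proposition \ref{limit}, $\alpha_0\geq\frac{d-2}2>\frac43$. So we can choose
$$
\frac{4}{3(d-2)}<\vartheta<\frac{\alpha_0}{d-2}<1 .
$$
Then there is $\beta>0$ such that $1-\vartheta(d-2)/\alpha\geq\beta$ whenever \eqref{H} holds with $\e$ small. We take $z_0$ from Proposition \ref{return}, and then $b$ and $\ell_*$ from Proposition \ref{pass}.

Suppose that \eqref{entry} holds with $\ell_1$ small enough. By the two propositions, $X$ takes the value $\alpha$ at least twice, and then \eqref{entry} holds again, with $\ell\leq C\ell_1^\beta$. Starting from $t_1=-\infty$ and $\ell_1=\e_0$, we can repeat this $k$ times, provided that $\e_0$ is fixed sufficiently small. Hence $\nu(\e_0)\geq2k$ for large $j$.

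Since $\nu(\bar\e_j)=0$, Proposition \ref{shoot} gives nonradial solutions $u_1,\dots,u_k$ with $\nu=1,\dots,k$ respectively. In particular they are distinct. Suppose that $u_i=u_{i'}\circ O$ with $O$ orthogonal, and let $e=O^{-1}e_N$. On the unit sphere $u_i$ is a function of $x\cdot e_N$ and also a function of $x\cdot e$. If $e\neq\pm e_N$, its tangential gradient vanishes off the plane spanned by $e$ and $e_N$, so $u_i$ is radial, which is false. Hence $e=\pm e_N$. By \eqref{form} we get $u_i=u_{i'}$, that is $i=i'$.
\end{proof}

\begin{remark}
\rm
The two thresholds can be read off from Step 4. A displacement of size $\e^{4/3}$ grows like $\rho^{d-2}$, so it becomes of order one for $\rho\approx\e^{-\frac{4}{3(d-2)}}$. The condition $d>\frac{10}3$ says that this happens close to the axis, where $\e\rho$ is small. At that point $\ell\approx\e^{1-\frac4{3\alpha}}$, and $d>\frac{14}3$ guarantees that this is still small. We do not claim that either threshold is optimal.

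The dimension $N_0$ is obtained by compactness and is not explicit, and in our examples $\Lambda/\lambda$ is comparable to $N$. The results above do not decide whether \eqref{AS} holds for $p\leq\ps$ in low dimension, for moderate ellipticity ratios, or for Pucci's minimal operator.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ASS} S.N. Armstrong, B. Sirakov, C.K. Smart, \emph{Fundamental solutions of homogeneous fully nonlinear elliptic equations}, Comm. Pure Appl. Math. 64 (2011), 737--777.

\bibitem{BVV} M.-F. Bidaut-V\'eron, L. V\'eron, \emph{Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations}, Invent. Math. 106 (1991), 489--539.

\bibitem{BGLP} I. Birindelli, G. Galise, F. Leoni, F. Pacella, \emph{Concentration and energy invariance for a class of fully nonlinear elliptic equations}, Calc. Var. Partial Differential Equations 57 (2018); arXiv:1802.03218.

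\bibitem{CGS} L.A. Caffarelli, B. Gidas, J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. 42 (1989), 271--297.

\bibitem{CL} A. Cutr\`\i, F. Leoni, \emph{On the Liouville property for fully nonlinear equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 17 (2000), 219--245.

\bibitem{DGW} E.N. Dancer, Z. Guo, J. Wei, \emph{Non-radial singular solutions of the Lane--Emden equation in $\RN$}, Indiana Univ. Math. J. 61 (2012), 1971--1996.

\bibitem{FQ} P.L. Felmer, A. Quaas, \emph{On critical exponents for the Pucci's extremal operators}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 20 (2003), 843--865.

\bibitem{GS} B. Gidas, J. Spruck, \emph{Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. 34 (1981), 525--598.

\bibitem{HLT} Z.-C. Han, Y.Y. Li, E.V. Teixeira, \emph{Asymptotic behavior of solutions to the $\sigma_k$-Yamabe equation near isolated singularities}, Invent. Math. 182 (2010), 635--684.

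\bibitem{Lab} D.A. Labutin, \emph{Isolated singularities for fully nonlinear elliptic equations}, J. Differential Equations 177 (2001), 49--76.

\bibitem{Li} Y.Y. Li, \emph{Conformally invariant fully nonlinear elliptic equations and isolated singularities}, J. Funct. Anal. 233 (2006), 380--425.

\bibitem{MNP} L. Maia, G. Nornberg, F. Pacella, \emph{A dynamical system approach to a class of radial weighted fully nonlinear equations}, Comm. Partial Differential Equations 46 (2021), 573--610.

\bibitem{XY} M. Xu, H. Yang, \emph{Isolated singularities of weak solutions to the quasilinear Lane--Emden equation}, preprint (2026), arXiv:2611.30803.

\bibitem{Y} H. Yang, \emph{Asymptotic behavior of solutions to the critical $p$-Laplace equation near isolated singularities}, preprint (2026), arXiv:2611.09440.

\end{thebibliography}

\end{document}
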